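\documentclass[prd,aps,preprint,tightenlines,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Gluon Orbital Angular Momentum from the Complete Twist-Three Amplitude of Exclusive Dijet Production}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the complete twist-three amplitude for exclusive quark-antiquark electroproduction in the gluon channel, at leading order in $\alpha_s$ and for arbitrary skewness and helicities. It includes the field strength $F^{+-}$ and all three-parton correlations. Third-order poles at $x=\pm\xi$ have been taken as a sign that collinear factorization fails in this process unless the two jets share the photon momentum equally. We show that the complete amplitude is finite for any momentum sharing, under a regularity condition on collinear correlators that allows their known non-analytic terms. The coefficient of the gluon orbital angular momentum (OAM) changes at order one. In the single target-spin asymmetry, a divergent OAM form factor is replaced by a finite combination. In the double spin asymmetry for symmetric jets, the OAM term doubles.
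\end{abstract}

\maketitle

\section{Introduction}

In the Jaffe-Manohar decomposition of the proton spin~\cite{JM}, the helicity terms are constrained by data, but the orbital angular momenta (OAM) have not been measured. Determining them is a goal of the Electron-Ion Collider (EIC). The gluon OAM distribution is a transverse moment of the gluon Wigner distribution $f^g$~\cite{LP,Hatta}. For a proton of helicity $\lambda_p=\pm\frac12$, and to first order in the momentum transfer $\Delta_\perp$,
\begin{equation}
\int d^2k_\perp\,k_\perp^i\,xf^g=-i\lambda_p\,\epsilon^{ij}\Delta_\perp^j\,xL_g(x,\xi)+(\mbox{spin-independent terms})\ .
\label{Lg}
\end{equation}

Ji, Yuan and Zhao~\cite{JYZ} proposed to measure this moment in exclusive dijet production~\cite{BI},
\begin{equation}
e+p\to e'+q(q_1)+\bar q(q_2)+p'\ ,
\end{equation}
through the single longitudinal target-spin asymmetry (see also Ref.~\cite{HNXYZ}). They expanded the two-gluon exchange amplitude to first order in $k_\perp$ and left the three-gluon terms, which are of the same order, for later work. Bhattacharya, Boussarie and Hatta~\cite{BBH1,BBH2} studied the double spin asymmetry and added gluon helicity and spin-orbit terms. They also pointed out a difficulty. The coefficient functions have third-order poles at $x=\pm\xi$, which cannot be integrated against the terms $\Theta(\xi^2-x^2)(\xi^2-x^2)^2$ in gluon generalized parton distributions (GPDs)~\cite{CHM}. They avoided these poles by setting the jet momentum fraction to $z=1/2$, where the single spin asymmetry vanishes.

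In this paper we complete the calculation and remove this restriction. We obtain three results.
\begin{enumerate}
\item The full tree-level amplitude in the gluon channel through twist three, Eqs.~(\ref{amp})--(\ref{3p}).
\item A proof that it is finite for all $0<z<1$ if the collinear correlators have the form (\ref{reg}). The third-order poles reduce exactly to second-order ones, Eq.~(\ref{Tn}).
\item The corrected single spin asymmetry, Eqs.~(\ref{ssa})--(\ref{ln}). The triple-pole form factor of Ref.~\cite{JYZ} does diverge in general, and we identify the term that cancels the divergence.
\end{enumerate}

Several earlier works are close to ours. Leading-twist amplitudes with polarized gluons are given in Refs.~\cite{Pang,BBP}. In the small-$x$ dipole formalism, where skewness is neglected, the double spin asymmetry was computed in Ref.~\cite{KM}. Reference~\cite{Becker} found that $F^{+-}$ contributes to it, and Ref.~\cite{JAM} studied its measurement. Twist-three gluon operators in \emph{inclusive} dijet production are treated in Refs.~\cite{MSTTY,ABCM}. Our Lorentz identity is a nonzero-skewness version of the relation of Hatta and Yoshida~\cite{HY}. We use it much as Wandzura-Wilczek relations are used in deeply virtual Compton scattering, where the discontinuities of twist-three quark GPDs cancel in the amplitude~\cite{BM,KPST}.

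Section II contains the amplitude, the proof of finiteness and the asymmetry. Section III discusses the consequences and limitations.

\section{Twist-Three Gluon Contribution to the Spin Asymmetries}

\subsection{The quark pair in the gluon field}

The proton moves along $+x^3$ and the photon along $-x^3$, with $q^2=-Q^2$ and $v^\pm=(v^0\pm v^3)/\sqrt2$. We write $P=(p+p')/2$, $\Delta=p'-p$, $\omega=-\Delta^+=2\xi P^+$ and $K=-\Delta_\perp$. The massless quark and antiquark have minus momenta $zq^-$ and $\bar zq^-$, where $\bar z=1-z$, and transverse momenta $q_\perp+zK$ and $-q_\perp+\bar zK$. We define
\begin{equation}
\zeta=\bar z-z\ ,\qquad \mu^2=z\bar zQ^2\ ,\qquad \beta=\frac{\mu^2}{q_\perp^2+\mu^2}\ ,\qquad b=1-\beta\ ,
\end{equation}
so that $\omega=q_\perp^2/(2z\bar zb\,q^-)$ up to twist four. We use units with $|q_\perp|=1$ and take the first transverse axis along $q_\perp$. For transverse vectors we set $k_{R,L}=k^1\pm ik^2$ and $(kA)=k_RA_L+k_LA_R$.

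In the gluon channel, the quark line that absorbs the photon forms the jets and couples to the target only through its gluon field. We absorb the coupling $g$ into this field and choose $A^+=0$, with $A^\mu\to0$ as $x^-\to+\infty$. Then $A^i=-\int_{x^-}^\infty dy^-E^i$, where $E^i=F^{+i}$, and all operators below stand for gauge-invariant ones with future-pointing links. A field mode with $k^+=u\omega$ varies as $e^{-iu\tau}$, where $\tau=\omega x^-$. Throughout, inverse momentum fractions mean
\begin{equation}
\frac1u\equiv\frac1{u-i0}\ \longleftrightarrow\ i\int_\tau^\infty d\tau'\ .
\label{inv}
\end{equation}

The power counting is $A_\perp,\partial_\perp\sim\Lambda$ and $A^-,\partial^-\sim\Lambda^2$, with $\Lambda$ a hadronic scale. A color singlet needs at least two fields, so twist two is $A_\perp A_\perp$. Twist three consists of $A_\perp\partial_\perp A_\perp$, $A_\perp A^-$ and $A_\perp^3$. The $x^+$ dependence of the field first matters at twist four, so each quark keeps its minus momentum $p^-$.

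We use the light-front form of the Dirac equation~\cite{BKS}. With $\pi^\mu=i\partial^\mu+A^\mu$, the two components of a right-handed quark satisfy $\sqrt2\,\pi^-\chi'=\pi_L\chi$ and $\sqrt2\,\pi^+\chi=\pi_R\chi'$. Eliminating $\chi'$ gives, to our accuracy,
\begin{equation}
i\partial_\tau\chi=b\,c\,\pi_R(1-c\,\alpha)\pi_L\,\chi\ ,\qquad
\alpha=\frac{A^-}{z\bar zq^-}\ ,\qquad c=\frac{z\bar zq^-}{p^-}\ .
\label{pauli}
\end{equation}
The quark wave function $\chi_1$ has $c_1=\bar z$. The negative-frequency antiquark wave function $\chi_2$ has $c_2=-z$. The opposite chirality follows from $R\leftrightarrow L$. The interaction part $U$ of $c\,\pi_R(1-c\alpha)\pi_L$ has the one-field and two-field vertices
\begin{equation}
c\left[(\bar lA)+\tfrac12(k_RA_L-k_LA_R)-c\,\alpha\right],\qquad
c\left[A_RA_L-c\,\alpha a\right],\qquad a\equiv A_R+A_L\ .
\label{vert}
\end{equation}
Here $k$ is the gluon transverse momentum and $\bar l$ is the mean transverse momentum of the line at the vertex. The color ordering of $\alpha a$ does not matter at this order.

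The field $A^-$, and with it $F^{+-}=\partial^+A^-$, is fixed by Gauss's law,
\begin{equation}
(\partial^+)^2A^-=-\partial_iE^i+\rho\ ,\qquad
\rho=g^2t^a\sum_f\bar\psi_f\gamma^+t^a\psi_f-i[A^i,E^i]\ .
\label{gauss}
\end{equation}
For a mode this reads
\begin{equation}
\alpha=\frac bu\,(kA)+\varrho\ ,\qquad \varrho=-\frac{2b\,\rho}{\omega u^2}\ .
\label{alpha}
\end{equation}
The first term is linear in $k$, so it contributes to the coefficient of $L_g$.

Consider the color matrix $W=\chi_2\chi_1^\dagger$, which tends to the free color-singlet pair as $\tau\to+\infty$. Take a term in $W$ whose gluons carry total fraction $u$. Let $l_1$ and $l_2$ be its momenta in $\chi_1$ and $\chi_2$, and let $r=c_1l_1-c_2l_2$ be the relative momentum. This term varies as $e^{i(b-u)\tau}$, and $c_1l_1^2-c_2l_2^2=r^2+O(\Lambda^2)$. Equation~(\ref{pauli}) therefore gives the recursion
\begin{equation}
\left(u/b+r^2-1\right)W=U_2W-WU_1\ .
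\label{rec}
\end{equation}

The photon vertex follows by adding the photon field to the equation for $\chi$. By current conservation we may take $\epsilon^-=0$, so a longitudinal photon has only $\epsilon^+=Q/q^-$. Label the longitudinal photon by $\eta=0$, and those with $\epsilon_R=\sqrt2$ and $\epsilon_L=\sqrt2$ by $\eta=+$ and $\eta=-$. Up to a common phase, the invariant amplitudes are
\begin{equation}
M_\eta=\frac{e\,e_q\,g^2\,V_\eta\,\cA_\eta}{2\sqrt{N_cz\bar z}\,(q_\perp^2+\mu^2)}\ ,\qquad
\cA_\eta=\frac{\langle S_\eta\rangle}{b}\ ,\qquad
\langle X\rangle\equiv\frac{2}{g^2}\langle p'|\tr X|p\rangle\ .
\end{equation}
Here $V_0=-2z\bar zQ$, $V_+=-\sqrt2\,z|q_\perp|$, $V_-=\sqrt2\,\bar z|q_\perp|$, and
\begin{equation}
S_0=W\ ,\qquad S_+=(1+z\alpha)\pi_LW\ ,\qquad S_-=\pi_R(1-\bar z\alpha)W
\label{S}
\end{equation}
are evaluated with both quarks at the origin. Integration over the gluon modes is understood. The matrix element sets $\sum u_j=1$ and $\sum k_j=K$.

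\subsection{Helicity amplitudes}

We begin with two fields, which commute under the trace. On a given line, $\bar l$ equals the mean of $r$ minus $c'$ times the mean total momentum of the pair, where $c'$ belongs to the other line. The second piece enters with the factor $c_1c_2$ on both lines and cancels in Eq.~(\ref{rec}). Absorbing a momentum $k$ increases $r$ by $ck$. To first order in $k$ and $\alpha$, the sum over the two lines at a vertex thus involves only $c_1-c_2=1$ and $c_1^2-c_2^2=\zeta$. In effect, the overall factor $c$ of each vertex becomes $-1$, and every other $c$ becomes $\zeta$.

Let gluon 2 be absorbed last. Its denominator is $u_2/b-\zeta(k_{2R}+k_{2L})$. Using Eq.~(\ref{alpha}), the one-field wave function $W_1$ and the vertex $\Gamma$ of gluon 1 are
\begin{align}
W_1&=-\frac b{u_2}\left\{A_{2R}\Big[1-\bar zk_{2L}+\frac{\zeta bk_{2R}}{u_2}\Big]
+A_{2L}\Big[1+zk_{2R}+\frac{\zeta bk_{2L}}{u_2}\Big]-\zeta\varrho_2\right\},\label{W1}\\
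\Gamma&=A_{1R}\Big[1-\bar zk_{1L}-\zeta k_{2L}-\frac{\zeta bk_{1L}}{u_1}\Big]
+A_{1L}\Big[1+zk_{1R}-\zeta k_{2R}-\frac{\zeta bk_{1R}}{u_1}\Big]-\zeta\varrho_1\ .
\end{align}
In $W_1$, the field $A^-$ has cancelled the terms $k_{2L}A_{2R}/u_2^2$ and $k_{2R}A_{2L}/u_2^2$ from the expansion of the denominator. This cancellation is what makes the amplitude finite. The remaining denominator is $1/b-\zeta(K_R+K_L)$, and Eq.~(\ref{S}) gives
\begin{align}
S_0&=-b\left[1+\zeta b(K_R+K_L)\right]\left(\Gamma W_1+A_{1R}A_{2L}-\zeta\alpha_1a_2\right),\nonumber\\
S_+&=(1-\zeta K_L)S_0+(A_{1L}+z\alpha_1)W_1+z\alpha_1A_{2L}\ ,\nonumber\\
S_-&=(1-\zeta K_R)S_0+(A_{1R}-\bar z\alpha_1)W_1-\bar z\alpha_1A_{2R}\ .
\label{S2}
\end{align}

We now sort the terms by polarization, relabeling the gluons so that mixed terms read $A_{1R}A_{2L}$. Define
\begin{equation}
u=u_1=\frac{\xi+x}{2\xi}\ ,\qquad v=u_2=1-u\ ,\qquad
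\theta=\frac{k_1}u-\frac{k_2}v\ ,\qquad h=\frac b{uv}-1\ ,
\end{equation}
so that $k_1=u(K+v\theta)$ and $k_2=v(K-u\theta)$. For $\sigma,\sigma'\in\{R,L\}$ we write
\begin{equation}
\langle C\rangle_{\sigma\sigma'}\equiv\langle C\,A_{1\sigma}A_{2\sigma'}\rangle
=\int dx\,d^2k_\perp\,\frac{C\ xf_{\sigma\sigma'}}{(x+\xi-i\varepsilon)(x-\xi+i\varepsilon)}\ .
\end{equation}
Here $f_{RL}=f^g-\tilde f^g$ combines the unpolarized and helicity Wigner distributions of the field strengths, normalized as in Ref.~\cite{BBH2}. The functions $f_{RR}$ and $f_{LL}$ describe gluon helicity flip. The amplitude is
\begin{equation}
\cA_\eta=\langle C_\eta^{RL}\rangle_{RL}+\langle C_\eta^{RR}\rangle_{RR}+\langle C_\eta^{LL}\rangle_{LL}+\cA_\eta^{\rm 3p}\ ,
\label{amp}
\end{equation}
where Eq.~(\ref{S2}) yields
\begin{align}
C_0^{RL}&=\left[1+\zeta b(K_R+K_L)\right]h+b\Big(\frac{zK_R}u-\frac{\bar zK_L}v\Big)
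+b\Big(\frac{\zeta b}u-\bar z\Big)\theta_R-b\Big(\frac{\zeta b}v+z\Big)\theta_L\ ,\nonumber\\
C_+^{RL}&=(1+\zeta bK_R)\Big(h-\frac1u\Big)+\Big(1-\frac bv-\zeta\beta h\Big)K_L
-\frac{\zeta b\beta}u\,\theta_R+\Big(v-2zb-\frac{\zeta b^2}v\Big)\theta_L\ ,\nonumber\\
C_0^{RR}&=\frac bv\left[1+2\zeta bK_R-\bar zK_L-\zeta b\,\theta_R\right],\qquad
C_+^{RR}=\frac bv\left[1+2\zeta bK_R-2\bar zK_L-\zeta b\,\theta_R\right],\nonumber\\
C_0^{LL}&=\frac bv\left[1+2\zeta bK_L+zK_R-\zeta b\,\theta_L\right],\qquad
C_+^{LL}=-\frac\beta v\left[1+2\zeta bK_L-\zeta b\,\theta_L\right].
\label{C}
\end{align}
In the $RR$ and $LL$ channels we dropped constant multiples of $\theta$, which vanish by Bose symmetry. The coefficients $C_-$ follow from $C_+$ by $R\leftrightarrow L$, $z\leftrightarrow\bar z$ and $k_j\to-k_j$. In the $RL$ channel this amounts to $z\leftrightarrow\bar z$, $u\leftrightarrow v$, $K_R\leftrightarrow-K_L$ and $\theta_R\leftrightarrow\theta_L$.

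For three transverse fields we may set $k_j=\alpha=0$, but must keep the color ordering. The recursion becomes $W=-(b/u)(z\hat UW+\bar zW\hat U)$ with $\hat U=a+A_RA_L$. Its one-field term is $-ba/u$, and its two-field term is $bZ$ with
\begin{equation}
Z=\frac1{u_2+u_3}\left[b\Big(\frac{\bar z}{u_2}+\frac z{u_3}\Big)a_2a_3-A_{2R}A_{3L}\right].
\end{equation}
We iterate once more, use the cyclicity of the trace, and add the $\varrho$ terms of Eq.~(\ref{S2}). This gives the three-parton amplitudes
\begin{align}
\cA_0^{\rm 3p}&=b\,\Big\langle a_1\Big(\frac{A_{2R}A_{3L}}{u_1}-Z\Big)\Big\rangle-\zeta\,\langle h\,a_1\varrho_2\rangle\ ,\nonumber\\
\cA_+^{\rm 3p}&=\cA_0^{\rm 3p}+\langle A_{1L}Z\rangle+z\,\Big\langle\Big(\frac{A_{1L}}b-\frac{a_1}{u_1}\Big)\varrho_2\Big\rangle\ ,\nonumber\\
\cA_-^{\rm 3p}&=\cA_0^{\rm 3p}+\langle A_{1R}Z\rangle-\bar z\,\Big\langle\Big(\frac{A_{1R}}b-\frac{a_1}{u_1}\Big)\varrho_2\Big\rangle\ .
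\label{3p}
\end{align}
They contain the $f$-type and $d$-type three-gluon correlators and, through $\rho$, the flavor-singlet quark-gluon correlator. Equations~(\ref{amp})--(\ref{3p}) hold for any proton helicities and are our first result.

There are two checks. First, at $\theta=0$ the gluons are collinear along a tilted axis, so the $K$ terms must follow from the twist-two coefficients $\hat C_\eta$ by a Lorentz transformation. This transformation sends $q_\perp\to q_\perp-\zeta bK$ and $z\to z-z\bar zb(K_R+K_L)$, multiplies $\chi_1^\dagger\chi_2$ by $1+zbK_R-\bar zbK_L$, and mixes the photon polarizations. It requires
\begin{align}
C_0&=[1+\zeta b(K_R+K_L)]\hat C_0+zbK_R(\hat C_0-\hat C_+)-\bar zbK_L(\hat C_0-\hat C_-)\ ,\nonumber\\
C_+&=(1+\zeta bK_R-bK_L)\hat C_+-2\bar z\beta K_L\hat C_0\ ,
\end{align}
with an extra phase $1\pm\zeta b(K_R-K_L)$ for $RR$ and $LL$. All six coefficients in Eq.~(\ref{C}) obey these relations.

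Second, set $K=0$ and $k=k_1$, and project on unpolarized gluons. With $s=(u-v)/(2uv)$, the terms linear in $k$ are
\begin{equation}
C_0=-\frac{\zeta b^2s}{uv}(k_R+k_L)\ ,\qquad
C_+=s\left[\frac{\zeta b}{uv}(\beta k_R-bk_L)-k_L\right].
\label{full}
\end{equation}
If we instead put $\alpha=0$ throughout, we find
\begin{equation}
C_0=\zeta bs\Big(1-\frac{2b}{uv}\Big)(k_R+k_L)\ ,\qquad
C_+=s\left[\zeta b\Big(1+\frac{1-2b}{uv}\Big)(k_R+k_L)-\bar zk_L\right].
\label{trunc}
\end{equation}
This is the amplitude of Ref.~\cite{JYZ}, as written in Eq.~(55) of Ref.~\cite{BBH2}. The difference between Eqs.~(\ref{full}) and (\ref{trunc}) is due entirely to $F^{+-}$.

\subsection{Finiteness of the amplitude}

Since $A\propto E/u$ and $\theta\propto1/(uv)$, Eq.~(\ref{C}) still has third-order poles when $z\ne1/2$. We now show that they can be integrated.

\emph{Assumption.} The collinear correlators $\langle EE\rangle$, $\langle EEE\rangle$ and $\langle\bar\psi\gamma^+E\psi\rangle$, with no transverse derivatives, are finite sums of terms
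\begin{equation}
\varphi(u_1,\dots,u_n;\xi)\prod_je_j(u_j)\ ,\qquad
e_j=1\quad\mbox{or}\quad e_j=\Theta(\pm u_j)\,|u_j|^{\gamma}\ln^m|u_j|\ .
\label{reg}
\end{equation}
Here $\varphi$ is smooth and compactly supported in the $u_j$. The exponents are constants, with $\gamma>1$ for a gluon and $\gamma>1/2$ for a quark.

Thus the correlators are singular only where a parton becomes soft. The bound $\gamma>1$ is already needed for the double poles at twist two. Conformal partial waves have $\gamma=2$ for gluons and $\gamma=1$ for quarks, so the terms that caused concern in Refs.~\cite{BBH1,BBH2} are allowed. We assume no regularity of the $k_\perp$ moments, only that they exist as distributions of compact support.

\emph{Claim.} Under this assumption, every term of Eqs.~(\ref{amp})--(\ref{3p}) is finite for $0<z<1$.

\emph{Power counting.} We say that a smooth function of $\tau$ has index $d$ if its $m$th derivative is $O(\tau^{-d-m})$ as $\tau\to+\infty$ for every $m$. At $\tau\to-\infty$ we require the same bounds with some exponent, which may be negative. The index of a distribution at $u=0$ is that of its Fourier transform after a smooth cutoff around $u=0$. The following rules are elementary.
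\begin{enumerate}
\item[(a)] By Eq.~(\ref{inv}), $1/u$ is defined if $d>1$, and it lowers $d$ by one. Multiplication by $u$ and integration in $u$ each raise $d$ by one. Smooth factors do not lower it.
\item[(b)] Indices add when fields are multiplied at the same point.
\item[(c)] The Fourier transform of such a function is smooth at nonzero frequency, as repeated integration by parts shows. It can therefore be evaluated at total fraction 1. For the same reason, a two-field correlator has the index of its first field at $u=0$ and that of its second field at $v=0$.
\end{enumerate}
The Fourier transform of Eq.~(\ref{reg}) obeys the product of these bounds in the variables $\tau_j$, with any indices below $1+\gamma$. Inside the correlators we may therefore assign
\begin{equation}
d(E)>2\ ,\quad d(\psi)>\tfrac32\ ,\quad d(A)>1\ ,\quad d(A/u)>0\ ,\quad d(\rho)>3\ ,\quad d(\varrho)>1\ .
\label{index}
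\end{equation}
Since $h=b/u+b/v-1$, the $\theta$-independent terms of Eq.~(\ref{C}) and the $\varrho$ terms of Eq.~(\ref{3p}) apply at most one inverse fraction to each $A$ or $\varrho$. They are finite. In $Z$, the factor $1/(u_2+u_3)$ acts on $A\,(A/u)$ or on $AA$, both of index greater than 1. Hence all of Eq.~(\ref{3p}) is finite.

\emph{Lorentz identity.} It remains to treat the $\theta$ terms. They are
\begin{equation}
T_n=\langle v^n\theta_L\rangle_{RL}\quad(n=-1,0,1)\ ,\qquad T'=\langle\theta_L/v\rangle_{LL}\ ,
\end{equation}
and their mirror images $-\langle u^n\theta_R\rangle_{RL}$ and $\langle\theta_R/v\rangle_{RR}$. Let $\ell=uv\theta=vk_1-uk_2$ and define
\begin{equation}
F_\sigma(u)=\int d^2k_\perp\,xf_{\sigma L}\ ,\qquad N_\sigma(u)=\int d^2k_\perp\,\ell_L\,xf_{\sigma L}\ .
\end{equation}
Then
\begin{equation}
T_n=-\frac1{2\xi}\int du\,\frac{v^{n-2}}{u^2}\,N_R\ ,\qquad T'=-\frac1{2\xi}\int du\,\frac{N_L}{u^2v^3}\ .
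\label{TN}
\end{equation}

Apply the infinitesimal Lorentz transformation $\delta x_\perp=wx^-$, $\delta x^+=w\cdot x_\perp$, with the complex direction $w=(1,-i)$. A gauge transformation with parameter $\Omega=(\partial^+)^{-1}A_L$ restores $A^+=0$. At $x_\perp=0$ the combined variation is
\begin{equation}
\delta A^i=x^-\partial_LA^i-w^iA^--\partial_i\Omega-i[A^i,\Omega]\ ,
\end{equation}
where $\partial_L=\partial_1-i\partial_2$, $w_L=0$ and $w_R=2$. Acting with $\partial^+$ and using Eq.~(\ref{gauss}), we find
\begin{gather}
\delta E_\sigma=x^-\partial_LE_\sigma+w_\sigma\,\partial_LA_\sigma+Y_\sigma\ ,\nonumber\\
Y_L=-i[E_L,\Omega]\ ,\qquad Y_R=-i[E_R,\Omega]-i[A_R,A_L]-2(\partial^+)^{-1}\rho\ .
\label{dE}
\end{gather}

Now vary $\langle E_\sigma(0)E_L(y^-)\rangle=\int du\,e^{-iv\omega y^-}\omega P^+F_\sigma$ in two ways. Transforming the states changes the plus component of every vector $V$ by $-V_L$. In particular $\delta\omega=-K_L$, so the integrand changes by $\delta(\omega P^+F_\sigma)-P^+K_L\,\partial_u(vF_\sigma)$, where $\delta$ acts at fixed $u$. Transforming the fields, we insert Eq.~(\ref{dE}) and use $y^-\to(i/\omega)\partial_u$, $k_1=uK+\ell$ and $k_2=vK-\ell$. The terms with $\partial_u(vF_\sigma)$ agree in the two expressions and cancel, leaving
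\begin{equation}
\Big(\partial_u-\frac{w_\sigma}u\Big)N_\sigma=\Phi_\sigma\equiv
\frac{\delta(\omega P^+F_\sigma)}{P^+}+w_\sigma K_LF_\sigma-\omega\,\mathcal Y_\sigma\ .
\label{LIR}
\end{equation}
Here $\mathcal Y_\sigma$ is the correlator of $Y_\sigma E_L+E_\sigma Y_L$, normalized like $F_\sigma$. For $\sigma=R$ we use this equation multiplied by $u$, so no prescription is needed for $N_R/u$.

The source $\Phi_\sigma$ has index greater than 2 at both $u=0$ and $v=0$. For $\mathcal Y_\sigma$ this follows from Eq.~(\ref{index}). The other terms contain twist-two GPDs and their $\xi$ derivatives at fixed $u$, and these derivatives act only on $\varphi$ in Eq.~(\ref{reg}).

\emph{Solution.} By rule (a), $\partial_uN_L=\Phi_L$ gives $N_L$ an index greater than 3 at both points. For $N_R$, the homogeneous solutions are $u^2\Theta(\pm u)$, so the only solution of compact support is
\begin{equation}
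N_R=u^2\int_{-\infty}^udu'\,\frac{\Phi_R(u')}{(u'-i0)^2}-J\,u^2\Theta(u)\ ,\qquad
J=\int du\,\frac{\Phi_R}{(u-i0)^2}\ .
\label{sol}
\end{equation}
The first term has index greater than 3 at both points. The second is smooth at $v=0$ and has index exactly 3 at $u=0$. Thus $N_R$ admits a triple pole at $v=0$, but in general only a double pole at $u=0$. These are precisely the poles in Eq.~(\ref{TN}), which proves the claim.

We can now integrate Eq.~(\ref{TN}) by parts. Equation~(\ref{sol}) gives $\int du\,f'N_R/u^2=-\int du\,[f(u)-f(0)]\,\Phi_R/u^2$, which we apply with $f'=v^{n-2}$. For $T'$, Bose symmetry makes $N_L$ odd under $u\leftrightarrow v$, so $1/(u^2v^3)$ may be replaced by $\frac14\partial_u(uv)^{-2}$. We obtain
\begin{equation}
\{T_{-1},\,T_0,\,T_1\}=\frac1{2\xi}\int du\,\Phi_R\left\{\frac{1+v}{2uv^2}\,,\ \frac1{uv}\,,\ -\frac{\ln(v-i0)}{u^2}\right\},\qquad
T'=\frac1{8\xi}\int du\,\frac{\Phi_L}{u^2v^2}\ .
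\label{Tn}
\end{equation}
No kernel here is more singular than those at twist two.

To make $\Phi_R$ explicit, we use the frame $P_\perp=0$. The transverse boost to this frame leaves $\ell$ unchanged. There the momentum transfer is $\tilde\Delta=(1+\xi)\Delta_\perp$, and $\ell=k_\perp+x\tilde\Delta/(2\xi)$. In terms of the standard gluon GPDs and the proton spinors and mass,
\begin{align}
F_R&=\bar u(p')\Big[(H_g+E_g)\frac{\gamma^+}{2P^+}-\frac{E_g}{2m}-\tilde H_g\frac{\gamma^+\gamma_5}{2P^+}+\frac{\xi\tilde E_g\gamma_5}{2m}\Big]u(p)\ ,\nonumber\\
\Phi_R&=\tilde\Delta_L\,(x\partial_x+\xi\partial_\xi-1)F_R
-\xi\,\bar u(p')\big[(H_g+E_g)\gamma_L-\tilde H_g\gamma_L\gamma_5\big]u(p)-\omega\mathcal Y_R\ .
\label{WW}
\end{align}
The derivatives act on $H_g$, $E_g$, $\tilde H_g$ and $\xi\tilde E_g$ at fixed $t=\Delta^2$. Without proton helicity flip, $\bar u\gamma_Lu=\tilde\Delta_L(2\lambda_p+\xi)/\sqrt{1-\xi^2}$. As a check, drop $\mathcal Y_R$ and let $\xi\to0$. The spin-dependent part of Eq.~(\ref{LIR}) then becomes $x^2\partial_x(L_g/x)=2\tilde H_g/x-H_g-E_g$, in agreement with Ref.~\cite{HY}.

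\subsection{The single target-spin asymmetry}

After averaging over the lepton azimuth, the cross section is
\begin{equation}
\frac{d\sigma}{dy\,dQ^2d\Pi}=\frac{\sigma_0}2\sum\left[4\beta(1-y)|\cA_0|^2
+\frac{1+(1-y)^2}2\,\frac b{z\bar z}\left(z^2|\cA_+|^2+\bar z^2|\cA_-|^2\right)\right].
\label{xs}
\end{equation}
The sum runs over the quark chirality and the final proton helicity, and $y$ is the inelasticity. As in Ref.~\cite{JYZ}, $d\Pi=dz\,dq_\perp^2\,d\Delta_\perp^2\,d(\phi_q-\phi_\Delta)$ and
\begin{equation}
\sigma_0=\frac{\alpha_{em}^2\alpha_s^2e_q^2\,\xi^2z\bar z}{4\pi^2Q^2yN_c(1-\xi^2)(q_\perp^2+\mu^2)^3}\ .
\end{equation}
Equations~(\ref{amp}) and (\ref{xs}) give the complete asymmetry through twist three. To compare with Ref.~\cite{JYZ}, we write out its two-gluon part without proton helicity flip, to first order in $\Delta_\perp$. By angular momentum conservation, only the $RL$ channel enters this part.

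Let $\lambda=2\lambda_p$, and let $F_g$ and $\lambda\tilde F_g$ be the $k_\perp$ integrals of $xf^g$ and $x\tilde f^g$. With $X=(x+\xi-i\varepsilon)(x-\xi+i\varepsilon)$, the twist-two amplitudes are $B_0=-\cF_L$ and $B_\pm=-\cF_T\pm\lambda\tilde\cF$, where
\begin{equation}
\cF_L=\int dx\,\frac{F_g}X\Big(1+\frac{4\xi^2b}X\Big),\quad
\cF_T=\int dx\,\frac{F_g}X\Big(1+\frac{2\xi^2(1-2\beta)}X\Big),\quad
\tilde\cF=\int dx\,\frac{2\xi x\tilde F_g}{X^2}\ .
\end{equation}
We write $T_n=\Delta_L(t_n+\lambda l_n)$. By parity, its mirror image is $\Delta_R(t_n-\lambda l_n)$. Let $D_\eta$ be the coefficient of $\Delta_R$ in $\cA_\eta$ minus that of $\Delta_L$. Equation~(\ref{C}) gives
\begin{align}
D_0&=b(\cF_L-\cF_T+t_0)+\lambda\zeta b\,(2bl_{-1}-l_0-\tilde\cF)\ ,\nonumber\\
D_+&=-2\bar z(bB_++\beta B_0)+\zeta bt_{-1}+2zbt_0-t_1+\lambda\left[\zeta b(1-2\beta)l_{-1}+2zbl_0-l_1\right],\nonumber\\
D_-&=-2z(bB_-+\beta B_0)-\zeta bt_{-1}+2\bar zbt_0-t_1+\lambda\left[\zeta b(1-2\beta)l_{-1}-2\bar zbl_0+l_1\right].
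\end{align}
The sine term of $|\cA_\eta|^2$ is $-2(q_\perp\times\Delta_\perp)\,\mathrm{Im}(B_\eta^*D_\eta)$, and the sum over chiralities keeps its $\lambda$-odd part. The spin-dependent cross section is therefore
\begin{equation}
\frac{d\Delta\sigma}{dy\,dQ^2d\Pi}=\sigma_0\lambda_p\,\frac{2\zeta\,(q_\perp\times\Delta_\perp)}{q_\perp^2+\mu^2}
\left[(1-y)A_{fL}+\frac{1+(1-y)^2}2A_{fT}\right],
\label{ssa}
\end{equation}
with
\begin{align}
A_{fL}&=8\beta\,\mathrm{Im}\left[\cF_L^*\,(2bl_{-1}-l_0-\tilde\cF)\right],\nonumber\\
A_{fT}&=\frac2{z\bar z}\,\mathrm{Im}\Big\{\cF_T^*\left[l_1-2b(1-z\bar z)l_0+b(1-2z\bar z)(1-2\beta)l_{-1}\right]\nonumber\\
&\qquad\qquad-\tilde\cF^*\left[t_1-2b(1-z\bar z)t_0+b(1-2z\bar z)t_{-1}-2z\bar z\beta\cF_L\right]\Big\}\ .
\label{Af}
\end{align}

The $l_n$ involve $xL_g$, which is odd in $x$. They also involve a function $M_g$, even in $x$, defined by the spin-dependent part of the helicity moment, $\int d^2k_\perp\,\ell^i\,x\tilde f^g=\lambda_p\Delta_\perp^iM_g$. The spin-dependent part of $N_R$ is then $\lambda_p\Delta_L(xL_g-M_g)$, and
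\begin{equation}
l_1=\cL_g+\cM_g\ ,\qquad l_0=2\cM_g\ ,\qquad l_{-1}=4\xi^2(\cL_g'-\cM_g')\ ,
\label{ln}
\end{equation}
where
\begin{equation}
\{\cL_g,\cL_g'\}=\int dx\,\xi x^2L_g\left\{\frac1{X^2},\frac1{X^3}\right\},\qquad
\{\cM_g,\cM_g'\}=\int dx\,\xi^2M_g\left\{\frac1{X^2},\frac1{X^3}\right\}.
\end{equation}
The difference in $l_{-1}$ is taken under the integral.

The form factors $\cL_g$ and $\cL_g'$ are those of Ref.~\cite{JYZ}. The explicit OAM terms of that paper change as follows:
\begin{align}
A_{fL}:&\quad \cL_g+8\xi^2b\,\cL_g'\ \longrightarrow\ 4\xi^2b\,\cL_g'\ ,\nonumber\\
A_{fT}:&\quad \cL_g+2b\kappa\left[\cL_g+4\xi^2(1-2\beta)\cL_g'\right]\ \longrightarrow\ \frac{\cL_g}{z\bar z}+4\xi^2b\kappa(1-2\beta)\cL_g'\ ,
\label{change}
\end{align}
where $\kappa=1/(z\bar z)-2$. These expressions multiply $16\beta\cF_L^*$ and $2\cF_T^*$, respectively, inside the imaginary part.

The form factor $\cL_g'$ alone puts a triple pole on $N_R$ at $u=0$. By Eq.~(\ref{sol}), it diverges logarithmically whenever the spin-dependent part of $J$ is nonzero. For an example, take $H_g+E_g\propto u^2v^2$ on $0<u<1$, with $\tilde H_g=\tilde E_g=\mathcal Y_R=0$. Equations~(\ref{sol}) and (\ref{WW}) give
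\begin{equation}
xL_g-M_g\propto u^2v^3\ ,\qquad xL_g\propto u^2v^2(u-v)\ .
\end{equation}
Hence $\cL_g'\propto\int_0^1du\,(u-v)^2/(uv)$ diverges, while $l_{-1}\propto\int_0^1du$ is finite. The helicity moment $M_g$ must therefore be kept together with $L_g$.

\section{Discussion and Summary}

We have obtained the complete twist-three amplitude for exclusive dijet production in the gluon channel, and shown that it is finite for every $z$ under the assumption (\ref{reg}). The mechanism is visible in Eq.~(\ref{W1}). Once $F^{+-}$ is included, the triple poles of the two-gluon terms multiply only the helicity-two operators $\partial_RE_R$ and $\partial_LE_L$. Their covariant forms are primary fields of conformal spin 2, compared with $3/2$ for $E$~\cite{BMR}. Equation~(\ref{LIR}) shows that their correlators fall off one power faster along the light cone, which compensates for the higher pole.

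The single spin asymmetry, which requires $z\ne1/2$, thus has a finite leading-order expression in collinear factorization. If the three-parton terms are neglected, Eqs.~(\ref{Tn}) and (\ref{WW}) determine all form factors in Eq.~(\ref{Af}) from twist-two GPDs, with no separate model for the skewness dependence of $L_g$. The asymmetry involves $M_g$ as well as $L_g$. The combination that isolates the OAM is $l_1-l_0/2=\cL_g$, and it is finite.

The double spin asymmetry likewise need not be restricted to symmetric jets. It also changes at $z=1/2$. There $L_g$ drops out of the longitudinal amplitude, and its transverse coefficient is $-sk_L$ in Eq.~(\ref{full}) rather than $-sk_L/2$ in Eq.~(\ref{trunc}). The OAM term of Refs.~\cite{BBH1,BBH2} is therefore doubled. This comparison, like Eq.~(\ref{change}), is made in the basis of transverse gluon fields in which Eq.~(\ref{Lg}) defines $L_g$, before Eq.~(\ref{LIR}) is used.

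Our results concern tree-level coefficient functions for massless quarks, and they are not an all-order proof of factorization. The regularity condition (\ref{reg}) is assumed, not derived from QCD. We have not treated quark exchange, where Ref.~\cite{BBH2} also found divergent integrals. The same Lorentz identity should be useful there and in exclusive quarkonium production, where the three-gluon terms remain to be computed~\cite{BDYZZ}.

\end{document}
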